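\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large sets containing curved patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension function $h\prec x^d$, linear patterns can be avoided by sets of positive $\HH^h$ measure. We prove that this fails for curved three-point patterns, and that for curved arithmetic progressions the threshold has the shape of Behrend's bound. Such a progression occurs in every Borel set of positive measure for $r^d\exp((\log\frac1r)^{\gamma})$, $\gamma<\frac1{10}$, and is avoided by a compact set of positive measure for $r^d\exp(C(\log\frac1r)^{1/2})$. This applies to $x,\,x+t,\,x+2t+t^2$, to isosceles triangles on curves and to geodesic midpoints. We also characterize the nondegenerate analytic three-point patterns on the line that can be avoided for every $h\prec x$.
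\end{abstract}

\maketitle

\section{Introduction}

Let $r_3(N)$ be the largest size of a subset of $\{1,\dots,N\}$ with no three-term arithmetic progression. Roth \cite{Roth} proved that $r_3(N)=o(N)$. By the construction of Behrend \cite{Beh} and the theorem of Kelley and Meka \cite{KM}, there is $\beta\in(0,\frac12]$ such that
\begin{equation}\label{roth}
Ne^{-C\sqrt{\log N}}\le r_3(N)\le CNe^{-c(\log N)^{\beta}}\qquad(N\ge2).
\end{equation}
Bloom and Sisask \cite{BS} showed that $\beta=\frac19$ is admissible, and Raghavan \cite{Rag} has since improved this. Thus progressions become unavoidable at a density of the form $\exp(-(\log N)^{\Theta(1)})$. We show that a threshold of the same form exists for subsets of the continuum, and that it is produced by curvature.

\begin{definition}
A dimension function is an increasing, right-continuous function $h:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. The associated Hausdorff measure is
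\[
\HH^h(E)=\lim_{\delta\to0}\inf\Big\{\sum_i h(\operatorname{diam}U_i):E\subseteq\bigcup_iU_i,\ \operatorname{diam}U_i\le\delta\Big\}.
\]
We write $h\prec x^d$ if $h(r)/r^d\to\infty$ as $r\to0$.
\end{definition}

Only small values of $r$ matter, and we define dimension functions only for those. Keleti \cite{Kel}, Maga \cite{Mag} and M\'ath\'e \cite{Mat} constructed sets of full Hausdorff dimension without prescribed linear patterns. Looking for a continuous counterpart of Behrend's example, Yavicoli found that linear patterns have no threshold short of Lebesgue measure.

\begin{theorem}[Yavicoli \cite{Yav}]\label{yav}
Let $h\prec x^d$ and let $\psi_k:(\R^d)^{m_k}\to\R$, $m_k\ge2$, be countably many non-zero linear maps. There is a compact $E\subset\R^d$ with $\HH^h(E)>0$ such that no $\psi_k$ vanishes at a tuple of distinct points of $E$.
\end{theorem}

For nonlinear patterns, the results we know of are stated in terms of dimension. Avoiding sets of less than full dimension were built in \cite{Mat,FP,DPZ}. In the other direction, Fraser, Guo and Pramanik \cite{FGP} found polynomial progressions under a Fourier decay hypothesis. Kuca, Orponen and Sahlsten \cite{KOS} showed that large dimension alone forces a two-point parabolic pattern, and related results on the line appear in \cite{Zhu,CLS,KdO}. These concern patterns whose points separate at different rates, such as $x,x+t,x+t^2$, or allow the pattern to be rescaled, or assume large Hausdorff content.

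We study fixed patterns that are linear to first order, such as $x,x+t,x+2t+t^2$. As we shall see, even full dimension does not force this one.

\begin{definition}
Let $M$ be a smooth Riemannian manifold of dimension $d$, for instance an open subset of $\R^d$. A \emph{three-point pattern} is a smooth map $F$ from a neighbourhood of the diagonal of $M\times M$ to $M$ such that, for all $p$, we have $F(p,p)=p$ and the maps $A=D_xF(p,p)$, $B=D_yF(p,p)$ are invertible. A set $E$ \emph{contains} $F$ if $z=F(x,y)$ for some distinct $x,y,z\in E$. The pattern is \emph{balanced} if $A=B=\frac12I$ at every point.
\end{definition}

We always have $A+B=I$, so every symmetric $F$ is balanced. For $u,v,w\in\R^d$, consider the product of directional derivatives on $\R^d\times\R^d$
\[
\KK_{u,v,w}=D_{(u,0)}\,D_{(0,v)}\,D_{(A^{-1}w,\,-B^{-1}w)}.
\]
It annihilates all functions $P_1(x)+P_2(y)+P_3(Ax+By)$. These are the nonlinear terms that a change of coordinates in each of the three points can remove.

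\begin{definition}\label{curved}
$F$ is \emph{curved at $p$} if, in some smooth chart centred at $p$,
\begin{equation}\label{normal}
F(x,y)=Ax+By+R(x,y)+O\big((|x|+|y|)^{k+1}\big),
\end{equation}
where $R$ is a homogeneous polynomial map of degree $k\ge3$ and
\begin{equation}\label{nonres}
\text{for every }\xi\in\R^d\setminus\{0\}\text{ there are }u,v,w\text{ with }\KK_{u,v,w}(\xi\cdot R)\not\equiv0 .
\end{equation}
\end{definition}

For $0<\gamma<1$ put
\[
h_\gamma(r)=r^d\exp\big((\log\tfrac1r)^{\gamma}\big).
\]
Then $h_\gamma\prec x^d$. Our main result is the following.

\begin{mainthm}\label{A}
There is an absolute constant $\gamma_0>0$ with the following property. Let $F$ be a three-point pattern that is curved at every point of a Borel set $E\subseteq M$. If $\HH^{h_\gamma}(E)>0$ for some $0<\gamma<\gamma_0$, then $E$ contains $F$.

If $F$ is balanced, we can take $\gamma_0=\beta/(1+\beta)$ for any $\beta$ satisfying \eqref{roth}. In particular we can take $\gamma_0=\frac1{10}$.
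\end{mainthm}

The form of $h_\gamma$ cannot be improved.

\begin{mainthm}\label{B}
There is an absolute constant $C_0$ such that, if $F$ is balanced and
\[
h_*(r)=r^d\exp\big(C_0d\,(\log\tfrac1r)^{1/2}\big),
\]
then every non-empty open subset of $M$ includes a compact set $E$ with $\HH^{h_*}(E)>0$ that does not contain $F$.
\end{mainthm}

On the line we also obtain a converse to Theorem \ref{yav}.

\begin{mainthm}\label{C}
Let $F$ be a real analytic three-point pattern on an open interval. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item Near each point of the diagonal, $\phi_3(F(x,y))=\phi_1(x)+\phi_2(y)$ for some local coordinates $\phi_1,\phi_2,\phi_3$. In this case, for every $h\prec x$ there is a compact $E$ with $\HH^h(E)>0$ that does not contain $F$.
\item Every Borel set of positive measure for $r\log\log\frac1r$ contains $F$.
\end{enumerate}
If (ii) holds and $A$ is constant, then $F$ is curved outside a countable set, so Theorem \ref{A} applies.
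\end{mainthm}

\begin{remark}
We do not determine the critical exponent. For balanced curved patterns it lies in $[\frac1{10},\frac12]$, and it is tied to \eqref{roth} in both directions. A larger $\beta$ improves Theorem \ref{A}. Conversely, by the proof of Theorem \ref{B}, Theorem \ref{A} for an exponent $\gamma$ implies that $r_3(N)\le N\exp(-(\log N)^{\gamma'})$ for infinitely many $N$, for each $\gamma'<\gamma$. We also do not know whether $h_\gamma$ suffices in Theorem \ref{C}(ii) when $A$ is not constant.
\end{remark}

The proof of Theorem \ref{A} rests on the fact that, in a cube of side $\rho$, the pattern is linear down to the scale $\rho^k$. Above that scale we count solutions with a quasipolynomial Roth theorem. Below it, curvature makes the fine structure of the set irrelevant. Between the two regimes there is a short window of scales where neither argument works, and we choose $\rho$ so that the set is almost uniform across it.

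Combining a smoothing inequality with a choice of scale goes back to Bourgain \cite{Bou}, and our selection of scales is in the spirit of local entropy averages \cite{HS}. The smoothing inequality follows the scheme of Christ \cite{Chr}, in which local Fourier analysis reduces the problem to a sublevel set estimate. What we need beyond this is that smoothing begins exactly at the scale $\rho^k$, with no loss of a power of $\rho$. Theorem \ref{B} is much easier. It uses Behrend sets as digits, as in \cite{Shm}; see also \cite{FSY,Bri}.

Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}. Section \ref{secapp} contains the applications.

\section{The proof of Theorem \ref{A}}\label{secA}

We begin with some preliminaries. We write $|S|$ for Lebesgue measure and $\B(x,r)$ for a closed ball. The positive constants $c,C$ may change from line to line, but never depend on the scales. We use three known results.

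\begin{enumerate}[(a)]
\item \emph{Frostman's lemma} \cite[Chapter II]{Car}. Let $h$ be $h_\gamma$ or $r\log\log\frac1r$. If $E\subset\R^d$ is Borel and $\HH^h(E)>0$, then a compact subset of $E$ carries a probability measure with $\mu(\B(x,r))\le Ch(r)$ for small $r$. Conversely, for any $h$, a set carrying a non-zero measure with $\mu(S)\le Ch(\operatorname{diam}S)$ for small sets $S$ has positive $\HH^h$ measure.
\item \emph{The sublevel estimate} \cite{CCW}. If $f$ is smooth and $|f^{(j)}|\ge1$ on an interval, then $|\{|f|\le t\}|\le C_jt^{1/j}$.
\item \emph{The corners theorem} of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}. There is an absolute $\beta_0\in(0,1)$ such that every subset of $\{1,\dots,N\}^2$ of density at least $Ce^{-c(\log N)^{\beta_0}}$ contains three points $(i,j)$, $(i+e,j)$, $(i,j+e)$ with $e\ne0$.
\end{enumerate}

In this section $\beta=\beta_0$ for a general pattern, while for a balanced pattern $\beta$ is any exponent in \eqref{roth}. In both cases we set $\gamma_0=\beta/(1+\beta)$.

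The first lemma is the averaging argument of Varnavides \cite{Var}.

\begin{lemma}\label{count}
Let $A+B=I$ and let $U\subset\R^d$ be a ball. If $S\subseteq U$ is measurable and $|S|\ge\delta$, with $0<\delta\le\frac12$, then
\[
|\{(x,y)\in S\times S:Ax+By\in S\}|\ge\exp\big(-C(\log\tfrac1\delta)^{1/\beta}\big).
\]
\end{lemma}

\begin{proof}
Let $U'$ be the $1$-neighbourhood of $U$ and put $\delta'=\delta/(2|U'|)$. Choose $N$ with $\log N\le C(\log\frac1\delta)^{1/\beta}$ such that density $\delta'$ forces a corner in $\{1,\dots,N\}^2$. Take $w$ uniform in $U'$ and, independently, $s$ uniform in the ball of radius $1/(N(1+\|B\|))$ about $0$. Put $\pi(i,j)=w+is+jBs$.

Each $\pi(i,j)$ lies in $S$ with probability at least $2\delta'$. So, with probability at least $\delta'$, the set $\pi^{-1}(S)$ has density at least $\delta'$ and contains a corner. There are at most $2N^3$ corners, so one of them lies in $\pi^{-1}(S)$ with probability at least $\delta'/(2N^3)$. Its image is
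\[
x=\pi(i,j),\qquad y=x+es,\qquad x+eBs=Ax+By .
\]
The law of $(x,y)$ has density at most $CN^d$. Hence the set in the statement has measure at least $c\delta'N^{-3-d}$.

If $A=B=\frac12I$, the same argument works with $\pi(i)=w+is$ and \eqref{roth}.
\end{proof}

Fix a smooth $\varphi\ge0$ with integral $1$, supported in $\B(0,2)$ and positive on $\B(0,1)$. Let $F$ be any smooth map near $0\in\R^d\times\R^d$ satisfying \eqref{normal} and \eqref{nonres}, with $A,B$ invertible. For small $\rho>0$ write
\begin{equation}\label{rescale}
F_\rho(x,y)=\rho^{-1}F(\rho x,\rho y)=Ax+By+\kappa R_\rho(x,y),\qquad\kappa=\rho^{k-1}.
\end{equation}
As $\rho\to0$, we have $R_\rho\to R$ with all derivatives, uniformly on bounded sets. Given $\Omega\subset\R^d\times\R^d$, define
\[
T(g_1,g_2,g_3)=\iint_\Omega g_1(x)\,g_2(y)\,g_3(F_\rho(x,y))\,dx\,dy .
\]

\begin{proposition}\label{smooth}
Fix a ball $U$ and $K_0>0$. There are $\tau,C>0$ such that the following holds for all small $\rho$ and all $0<\eps\le\kappa$. Suppose that $\Omega\subseteq U\times U$ satisfies $|\Omega\triangle(\Omega+v)|\le K_0|v|$ for all $v$. Let $g_1,g_2,g_3$ be real smooth functions on $\R^d$ with $|g_i|\le1$ and $|\nabla g_i|\le1/\eps$. Suppose that one of them equals $\eps\dv W$ for a smooth field with $|W|\le1$. Then
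\[
|T(g_1,g_2,g_3)|\le C(\eps/\kappa)^{\tau}.
\]
\end{proposition}

\begin{proof}
Put
\[
L=\frac\kappa\eps,\qquad \ell=L^{-2/3},\qquad \tau=\frac1{6(k-1)(4d+11)},\qquad \delta=L^{-\tau}.
\]
We may assume that $L$ is large.

\emph{Step 1: linearization.} Let $T_{x,y}$ be the average of the integrand of $T$ at $(x+\ell u,y+\ell v)$ against $\varphi(u)\varphi(v)\,du\,dv$. Then $|T_{x,y}|\le1$, and the hypothesis on $\Omega$ gives $T=\iint_\Omega T_{x,y}\,dx\,dy+O(\ell)$.

Write $z=F_\rho(x,y)$, $A'=D_xF_\rho(x,y)$ and $B'=D_yF_\rho(x,y)$. For small $\rho$, the matrices $A',B'$ and their inverses are bounded. By \eqref{rescale},
\[
F_\rho(x+\ell u,y+\ell v)=z+\ell(A'u+B'v)+O(\kappa\ell^2).
\]
Dropping the error changes $g_3$ by $O(\kappa\ell^2/\eps)=O(L^{-1/3})$. Let $\tilde\varphi$ be a fixed bump function equal to $1$ at all the points $A'u+B'v$, and set
\[
G_1^x(u)=g_1(x+\ell u)\varphi(u),\quad G_2^y(v)=g_2(y+\ell v)\varphi(v),\quad G_3^z(w)=g_3(z+\ell w)\tilde\varphi(w).
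\]
By Fourier inversion,
\[
|T_{x,y}|\le\int\big|\widehat{G_1^x}(A'^{\top}\xi)\big|\,\big|\widehat{G_2^y}(B'^{\top}\xi)\big|\,\big|\widehat{G_3^z}(\xi)\big|\,d\xi+CL^{-1/3}.
\]
Let $\mathcal E$ be the set of $(x,y)\in U\times U$ for which all three factors exceed $\delta$ at some $\xi$. Each factor has bounded $L^2$ norm, so Cauchy--Schwarz gives $|T_{x,y}|\le C\delta$ outside $\mathcal E$. Therefore $|T|\le C\delta+|\mathcal E|$, and it remains to prove $|\mathcal E|\le C\delta$.

\emph{Step 2: a graph of frequencies.} Let $X$ be the set of $(x,\mathbf a)\in U\times\Z^d$ such that $|\widehat{G_1^x}|>\delta$ somewhere in $\B(\mathbf a,\sqrt d)$. Define $Y$ in the same way from $G_2^y$. Give both sets the product of Lebesgue and counting measure. The function $\widehat{G_1^x}$ is $C$-Lipschitz, so each such $\mathbf a$ contributes at least $c\delta^{d+2}$ to its squared $L^2$ norm, with bounded overlap. Hence $X$ and $Y$ have measure at most $D=C\delta^{-d-2}$.

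Take $(x,y)\in\mathcal E$ and a corresponding $\xi$. If $g_i=\eps\dv W$, integration by parts gives
\[
|\widehat{G_i}(\zeta)|\le C\frac\eps\ell(1+|\zeta|)=C\kappa L^{-1/3}(1+|\zeta|).
\]
The vectors $\xi$, $A'^\top\xi$, $B'^\top\xi$ have comparable lengths, and $\delta\ge L^{-1/6}$. So, whichever $i$ it is, $|\xi|\ge cL^{1/6}/\kappa$. Let $\mathbf a,\mathbf b$ be lattice points nearest to $A'^\top\xi$ and $B'^\top\xi$, and put $\Theta(x,y)=A'^{\top}B'^{-\top}$. Then $(x,\mathbf a)\in X$, $(y,\mathbf b)\in Y$ and
\begin{equation}\label{edge}
|\mathbf a-\Theta(x,y)\mathbf b|\le C,\qquad|\mathbf b|\ge cL^{1/6}/\kappa .
\end{equation}
Call a pair in $X\times Y$ an edge if it satisfies \eqref{edge}. The measure $e$ of the set of edges is at least $|\mathcal E|$. By two applications of Cauchy--Schwarz, the set of $4$-cycles has measure at least $e^4/D^4$.

Now fix an edge $(x',\mathbf a'),(y',\mathbf b')$, and suppose that $(x,\mathbf a),(y,\mathbf b)$ complete it to a $4$-cycle. Up to bounded errors,
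\[
\mathbf a=\Theta(x,y')\mathbf b',\qquad\mathbf b=\Theta(x',y)^{-1}\Theta(x',y')\mathbf b',\qquad\mathbf a=\Theta(x,y)\mathbf b.
\]
So, given $x$ and $y$, there are boundedly many choices of $\mathbf a$ and $\mathbf b$. Moreover $|\Psi(x,y)|\le CL^{-1/6}$, where
\[
\Psi(x,y)=\kappa^{-1}\big[\Theta(x,y)\Theta(x',y)^{-1}\Theta(x',y')-\Theta(x,y')\big]\sigma,\qquad\sigma=\frac{\mathbf b'}{|\mathbf b'|}.
\]

\emph{Step 3: curvature.} By \eqref{rescale}, $\kappa^{-1}(\Theta-A^\top B^{-\top})$ converges with all derivatives, as $\rho\to0$, to
\[
\Theta_1=(D_xR)^\top B^{-\top}-A^\top B^{-\top}(D_yR)^\top B^{-\top}.
\]
Hence $\Psi$ converges in $C^{k-1}(U\times U)$, uniformly in $x',y',\sigma$, to
\[
\Psi_0(x,y)=\big[\Theta_1(x,y)-\Theta_1(x',y)+\Theta_1(x',y')-\Theta_1(x,y')\big]\sigma .
\]
This is a polynomial of degree at most $k-1$ in $(x,y)$. Its homogeneous part of degree $k-1$ does not depend on $x',y'$. With $\xi_0=B^{-\top}\sigma$ we have $A^{-1}w\cdot\Theta_1\sigma=D_{(A^{-1}w,-B^{-1}w)}(\xi_0\cdot R)$, and so
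\[
D_{(u,0)}D_{(0,v)}\big(A^{-1}w\cdot\Psi_0\big)=\KK_{u,v,w}(\xi_0\cdot R).
\]
The right side is homogeneous of degree $k-3$. By \eqref{nonres}, the part of $\Psi_0$ of degree $k-1$ is therefore non-zero for every unit vector $\sigma$.

By compactness, for each $\sigma$ there are a component $\Psi_{0,i}$ and a unit vector $\zeta\in\R^{2d}$ such that the constant $D_\zeta^{k-1}\Psi_{0,i}$ has absolute value at least $2c$, with $c$ independent of $\sigma$. For small $\rho$ we get $|D_\zeta^{k-1}\Psi_i|\ge c$ on the convex set $U\times U$. Applying (b) on lines parallel to $\zeta$,
\[
|\{(x,y)\in U\times U:|\Psi(x,y)|\le CL^{-1/6}\}|\le CL^{-1/(6(k-1))}=C\delta^{4d+11}.
\]
Thus the $4$-cycles have measure at most $C\delta^{4d+11}e$. It follows that $e^3\le CD^4\delta^{4d+11}\le C\delta^3$, and so $|\mathcal E|\le C\delta$.
\end{proof}

Let $\mu$ be a probability measure on $[0,1)^d$. A cube of level $j$ is a dyadic cube of side $2^{-j}$. Let $f_j$ be the function equal to $\mu(I)/|I|$ on each cube $I$ of level $j$, and put $H_j=\int f_j\log f_j$. Then $0=H_0\le H_1\le\cdots$ and $H_j\le\log\|f_j\|_\infty$. Given integers $n$ and $a\le b$, and $\eta>0$, call a cube $I$ of level $a$ \emph{full} if
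\[
|\{x\in I:f_b(x)<1/(2n)\}|\le2\eta|I| .
\]

\begin{lemma}\label{full}
If $H_b-H_a\le\eta^4/2$, the cubes of level $a$ that are not full have total $\mu$-measure at most $\eta+1/n$.
\end{lemma}

\begin{proof}
Since $H_b-H_a=\int f_b\log(f_b/f_a)$, Pinsker's inequality gives $\|f_b-f_a\|_1\le\eta^2$. So the cubes with $\int_I|f_b-f_a|>\eta\mu(I)$ have total mass at most $\eta$. The cubes on which $f_a<1/n$ have total mass at most $1/n$. In any other cube, $f_b\ge f_a/2\ge1/(2n)$ outside a set of measure $2\eta|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Passing to a chart and to a subset, we may assume that $E\subset(0,1)^d$ is compact and carries a probability measure with
\begin{equation}\label{frost}
\mu(\B(x,r))\le Cr^d\omega(r),\qquad\omega(r)=\exp\big((\log\tfrac1r)^\gamma\big),\qquad0<r\le1 .
\end{equation}
Since $\gamma<\beta/(1+\beta)$, we can fix $\theta$ with
\[
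\gamma/\beta<\theta<1-\gamma .
\]
For $k\ge3$ and large $n$, the window of scales is given by
\[
m=\lceil n^\theta\rceil,\qquad a=kn-m,\qquad b=kn+m .
\]

\textbf{Claim 1.} There is $p\in E$ such that for every $k\ge3$ there is a sequence $n\to\infty$, with numbers $\eta=\eta_n\to0$, for which the following holds. The cube $Q$ of level $n$ containing $p$ includes at least $e^{-Cn^\gamma}2^{d(a-n)}$ full cubes of level $a$.

Fix $k$. By \eqref{frost}, $H_j\le j^\gamma+C$. As $n$ runs over $[N,2N]$, each increment $H_{j+1}-H_j$ occurs in at most $CN^\theta$ of the differences $H_b-H_a$. So one of these differences is at most $CN^{\theta+\gamma-1}$. This gives a sequence of $n$ along which Lemma \ref{full} applies with $\eta\to0$.

Call a cube of level $n$ rich if its full subcubes have total mass at least $2^{-nd}/n$. The cubes that are not rich have total mass at most $\eta+2/n$, which tends to $0$. Hence $\mu$-almost every $p$ lies in rich cubes for infinitely many $n$ in the sequence. Each cube of level $a$ has mass at most $C2^{-ad}e^{a^\gamma}$, so a rich cube includes the required number of full cubes. Since there are countably many $k$, the claim follows.

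\smallskip
Fix such a point $p$, and let $\Phi$ and $k$ be the chart and the degree in Definition \ref{curved}. From now on $F$ is written in this chart, and constants may depend on $p$. Let $V$ be a compact neighbourhood of $p$ on which $\Phi$ is $K$-bi-Lipschitz. Take a large $n$ from Claim 1 and put
\[
\rho=2^{-n},\qquad\Phi_\rho=\rho^{-1}\Phi,\qquad\nu=\rho^{-d}(\Phi_\rho)_*(\mu|_V),\qquad U=\B(0,K\sqrt d).
\]
Then $\Phi_\rho(Q)\subseteq U$, and $\nu(\B(x,r))\le Cr^d\omega(\rho r)$ for $0<r\le1$. With $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$, define
\[
\eps_j=K\sqrt d\,2^{-b-j}/\rho=K\sqrt d\,\kappa2^{-m-j},\qquad g_j=\nu*\varphi_{\eps_j}\qquad(j\ge0).
\]
We use the form $T$ with $\Omega=\{(x,y)\in U\times U:|x-y|\ge s\}$, for some $s\in(0,1]$. This set satisfies the hypothesis of Proposition \ref{smooth} uniformly in $s$.

\textbf{Claim 2.} For a suitable $s$, we have $T(g_0,g_0,g_0)\ge\exp(-Cn^{\gamma/\beta})$.

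Let $\Delta=2^{-a}/\rho=\kappa2^m$. If $I\subseteq Q$ is a full cube and $c_I$ is the image of its centre, then $\Phi_\rho(I)$ includes the open ball of radius $\Delta/(2K)$ about $c_I$. Put
\[
r=\frac{\Delta}{4K(1+2\|A\|+2\|B\|)},\qquad \B_I=\B(c_I,r),\qquad S=\bigcup_{I\subseteq Q\text{ full}}\B_I .
\]
The balls $\B_I$ are disjoint, so $|S|\ge e^{-Cn^\gamma}$ by Claim 1. By Lemma \ref{count}, the set
\[
\mathcal S=\{(x,y)\in S\times S:Ax+By\in S\}
\]
has measure at least $\Lambda=\exp(-Cn^{\gamma/\beta})$.

Suppose that $\B_I\times\B_J$ meets $\mathcal S$. Then there is a full cube $I'\subseteq Q$ such that, for all $(x,y)\in\B_I\times\B_J$,
\[
|F_\rho(x,y)-c_{I'}|\le(1+2\|A\|+2\|B\|)r+C\kappa<\frac\Delta{2K}.
\]
Here we used $\kappa/\Delta=2^{-m}\to0$. Thus $F_\rho(x,y)\in\Phi_\rho(I')$.

The image of a cube of level $b$ has diameter at most $\eps_0$. So $g_0\ge c/n$ at the image of any point of $Q$ where $f_b\ge1/(2n)$. Consequently, in the image of each full cube, $g_0\ge c/n$ outside a set of measure $C\eta r^d$. The maps $y\mapsto F_\rho(x,y)$ are uniformly bi-Lipschitz on $U$. It follows that
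\begin{equation}\label{three}
g_0(x),\ g_0(y),\ g_0(F_\rho(x,y))\ge c/n
\end{equation}
on a proportion at least $1-C\eta\ge\frac12$ of $\B_I\times\B_J$.

These products are disjoint and cover $\mathcal S$, so \eqref{three} holds on a subset of $U\times U$ of measure at least $\Lambda/2$. Choose $s$ so small that $|(U\times U)\setminus\Omega|\le\Lambda/4$. Then $T(g_0,g_0,g_0)\ge cn^{-3}\Lambda$, which proves the claim.

\smallskip
\textbf{Claim 3.} $\displaystyle\sum_{j\ge0}|T(g_{j+1},g_{j+1},g_{j+1})-T(g_j,g_j,g_j)|\le C2^{-\tau m}e^{3b^\gamma}$.

Let $\omega_j=\exp(b^\gamma+j^\gamma)$, so that $\omega(\rho\eps_j)\le\omega_j$. The bound on $\nu$ shows that $g_j$ and $g_{j+1}$ are at most $C\omega_j$, and that their gradients are at most $C\omega_j/\eps_j$. Also,
\[
\varphi_{1/2}-\varphi=\dv\int_{1/2}^1x\,\varphi_t(x)\,\frac{dt}t ,
\]
so $g_{j+1}-g_j=\eps_j\dv W$ with $|W|\le C\omega_j$. The $j$-th difference is a sum of three values of $T$, each having $g_{j+1}-g_j$ as one argument. By Proposition \ref{smooth} it is at most $C\omega_j^32^{-\tau(m+j)}$. Summing over $j$ gives the claim.

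\smallskip
We have $m\ge n^\theta$ and $\theta>\gamma/\beta\ge\gamma$. So for large $n$ the bound in Claim 3 is smaller than the bound in Claim 2, and $T(g_j,g_j,g_j)>0$ for every $j$. Hence there are $(x_j,y_j)\in\Omega$ such that $x_j$, $y_j$ and $F_\rho(x_j,y_j)$ are within $2\eps_j$ of the compact set $\Phi_\rho(E\cap V)$.

A limit point $(x,y)$ satisfies $|x-y|\ge s$, and $x$, $y$, $F_\rho(x,y)$ all lie in $\Phi_\rho(E\cap V)$. The map $F_\rho$ is injective in each variable on $U$ and satisfies $F_\rho(x,x)=x$, so the three points are distinct. Thus $E$ contains $F$.
\end{proof}

\section{The proof of Theorem \ref{B}}\label{secB}

Let $n_0=10$, $n_j=\lfloor\frac32n_{j-1}\rfloor$, $\delta_j=2^{-n_j}$ and $N_j=\delta_{j-1}/\delta_j$. By \eqref{roth} there are progression-free sets $S_j\subset4\Z\cap[0,N_j)$ with $\#S_j\ge N_je^{-C\sqrt{n_j}}$. Define the compact set
\[
X=\Big\{\sum_{j\ge1}s_j\delta_j:s_j\in S_j\Big\}.
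\]
Note that every tail $\sum_{i>j}s_i\delta_i$ lies in $[0,\delta_j)$.

\textbf{Claim 1.} For all $x,y,z\in X$ we have $|z-\frac{x+y}2|\ge|x-y|^{3/2}$.

We may assume that the points are not all equal. Let $j$ be the first position at which their digits are not all equal. Then $|x-y|\le\delta_{j-1}$, and $s_j(x)+s_j(y)-2s_j(z)$ is a non-zero multiple of $4$. The tails contribute at most $2\delta_j$ to $x+y-2z$. Hence $|x+y-2z|\ge2\delta_j\ge2\delta_{j-1}^{3/2}$.

\textbf{Claim 2.} $X$ carries a probability measure giving mass at most $r\exp(C\sqrt{\log(1/r)})$ to each interval of small length $r$.

Choose the digits uniformly and independently. Since $n_j$ grows geometrically, each dyadic interval of length $\delta_j$ has mass at most
\[
\prod_{i\le j}(\#S_i)^{-1}\le\delta_je^{C\sqrt{n_j}}.
\]
If $\delta_j\le r<\delta_{j-1}$, an interval of length $r$ meets at most $3r/\delta_j$ of these, and $n_j\le\frac32\log_2\frac1r$. This proves the claim.

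\smallskip
Work in a chart inside the given open set. As $F$ is balanced, $F(x,y)-\frac{x+y}2$ vanishes to second order on the diagonal. So in the maximum norm, on a small cube,
\[
\Big|F(x,y)-\frac{x+y}2\Big|\le C|x-y|^2 .
\]
Let $E$ be a translate of $\lambda X^d$ inside this cube, with $\lambda\le1$ small. By Claim 2 and the product measure, $\HH^{h_*}(E)>0$ if $C_0$ is large enough. Apply Claim 1 to the coordinate in which $x$ and $y$ differ most. It gives $|z-\frac{x+y}2|\ge|x-y|^{3/2}$ for all $x,y,z\in E$. For small $\lambda$ this rules out $z=F(x,y)$ with $x\ne y$. \qed

\section{The proof of Theorem \ref{C}}\label{secC}

We start with the case of constant weights. When $d=1$, the operator $\KK_{1,1,1}$ sends $(y-x)^k$ to $k(k-1)(k-2)(y-x)^{k-3}/(AB)$. So every non-zero multiple of $(y-x)^k$ with $k\ge3$ satisfies \eqref{nonres}.

\begin{lemma}\label{const}
Let $F$ be an analytic pattern on an interval with $A$ constant, and write $F(x,x+t)=x+Bt+c_2(x)t^2+O(t^3)$. Let $\phi$ be a non-constant solution of $AB\phi''=2c_2\phi'$. Then either $\phi(F(x,y))=A\phi(x)+B\phi(y)$ near the diagonal, or $F$ is curved outside a countable set.
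\end{lemma}

\begin{proof}
The function $\phi$ is an analytic diffeomorphism. The coefficient of $t^2$ in $\phi(F(x,x+t))-A\phi(x)-B\phi(x+t)$ is $c_2\phi'-\frac12AB\phi''=0$. So in the coordinate $\phi$, either $F$ is linear, or
\[
F(x,x+t)=x+Bt+c_k(x)t^k+O(t^{k+1})
\]
with $k\ge3$ and $c_k\not\equiv0$ analytic. Where $c_k(p)\ne0$, \eqref{normal} holds with $R=c_k(p)(y-x)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The two alternatives exclude each other, since $r\log\log\frac1r\prec x$. The last assertion follows from Lemma \ref{const}. Consider the Blaschke curvature
\[
\mathcal C=\partial_x\partial_y\log|F_x/F_y|,
\]
which is analytic on a connected neighbourhood of the diagonal.

\emph{Case 1: $\mathcal C\equiv0$.} Locally $F_x/F_y=\phi_1'(x)/\phi_2'(y)$, so $F$ is a function of $\phi_1(x)+\phi_2(y)$. This is the identity in (i). Fix a short compact interval $J$ on which it holds, and fix $h\prec x$. The construction is a variant of those in \cite{Kel,Yav}.

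List all triples $(J_1^j,J_2^j,J_3^j)$, $j\ge1$, of disjoint closed subintervals of $J$ with rational endpoints. Let $w_j=1$ outside the $j$-th triple. On $J_i^j$, let $w_j=10$ where $\lambda_j\phi_i$ is within $\frac1{20}$ of $\Z+b_i$, and $w_j=0$ elsewhere. Here $b_1=b_2=0$ and $b_3=\frac12$. Let $\mu_j=w_1\cdots w_j\,dx$ on $J$.

Choose $r_j\downarrow0$ with $r_1\le|J|$ and $10^jr\le h(r)$ for $r\le r_j$. As $\lambda_j\to\infty$ we have $w_j\to1$ weakly. So we can choose the $\lambda_j$ successively so that
\[
|\mu_j(I)-\mu_{j-1}(I)|\le2^{-j-1}r_j\qquad\text{for all intervals }I.
\]
The limit measure $\mu$ has mass at least $|J|/2$. If $r_{j+1}<|I|\le r_j$, then $\mu(I)\le10^j|I|+r_{j+1}\le2h(|I|)$. Hence $E=\operatorname{supp}\mu$ has positive $\HH^h$ measure.

Distinct interior points $x,y,z$ of $J$ lie in the interiors of $J_1^j,J_2^j,J_3^j$ for some $j$. If they belong to $E$, then $\lambda_j(\phi_1(x)+\phi_2(y)-\phi_3(z))$ is within $\frac3{20}$ of $\Z+\frac12$, and so $z\ne F(x,y)$. Replacing $E$ by a compact subset of positive measure in the interior of $J$, we obtain (i).

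\emph{Case 2: $\mathcal C\not\equiv0$.} Fix any $p$. The function $\mathcal C$ vanishes to finite order at $(p,p)$. This order is unchanged if we use separate charts $\Phi_1,\Phi_2,\Phi_3$, centred at $p$, for $x$, $y$ and $z$. After affine changes, $F=x+y+R+\cdots$ with $R$ homogeneous of degree $k\ge2$.

If $\partial_x\partial_y(\partial_x-\partial_y)R=0$, which is automatic for $k=2$, then $R$ is a linear combination of $x^k$, $y^k$ and $(x+y)^k$. We then remove $R$ by polynomial changes of the three charts, and $k$ increases. Since $\mathcal C$ vanishes to order at least $k-3$, this process stops. So in three suitable charts, $F$ satisfies \eqref{normal} and \eqref{nonres} with $A=B=1$.

Let $E$ have positive measure for $r\log\log\frac1r$. We may assume that $E\subset(0,1)$ is compact and carries a measure $\mu$ as in (a). Then $H_j\le C+\log\log j$. Taking $n$ to be a power of $k+1$, we see that $\liminf_n(H_{(k+1)n}-H_n)=0$ for every $k$. Apply Lemma \ref{full} with $a=n$ and $b=(k+1)n$. As in Claim 1 of Section \ref{secA}, there is $p\in E$ such that, for every $k$, the interval $Q$ of level $n$ containing $p$ is full for a sequence $n\to\infty$ with $\eta\to0$.

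Take the three charts and the degree $k$ belonging to this $p$, and let $\rho=2^{-n}$. Define $\nu^{(i)}$ and $g^{(i)}_j$ from $\Phi_i$ as in Section \ref{secA}, now with $m=n$. Near the centre of $Q$ choose disjoint closed intervals $J_1,J_2$ of length $c\rho$ with $F(J_1\times J_2)\subset Q$. Let
\[
\Omega=\rho^{-1}\big(\Phi_1(J_1)\times\Phi_2(J_2)\big).
\]
Since $Q$ is full, the three factors in $T(g_0^{(1)},g_0^{(2)},g_0^{(3)})$ are at least $c/n$ on half of $\Omega$. So this quantity is at least $cn^{-3}$. The proof of Claim 3 of Section \ref{secA} bounds the sum of the successive differences by $C2^{-\tau n}(\log n)^3$. For large $n$ we conclude as before that $E$ contains $F$.
\end{proof}

\section{Applications}\label{secapp}

Throughout this section $0<\gamma<\frac1{10}$, except in Corollary \ref{sphere}. The value of $d$ in $h_\gamma$ and $h_*$ is the dimension of the line, curve or manifold in question.

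\begin{corollary}
Let $P$ be a non-zero real polynomial with $P(0)=P'(0)=0$. Every Borel set $E\subset\R$ with $\HH^{h_\gamma}(E)>0$ contains
\[
x,\quad x+t,\quad x+2t+P(t)
\]
for some $t\ne0$. There is a compact set with $\HH^{h_*}(E)>0$ that contains no such triple.
\end{corollary}

\begin{proof}
The pattern is $F(x,y)=x+g(y-x)$, where $g$ is the local inverse of $2t+P(t)$. It is balanced. In Lemma \ref{const} the function $c_2$ is constant, so we can take $\phi(x)=x$ or $\phi(x)=e^{\lambda x}$. The first alternative of the lemma would give either $P=0$ or $e^{\lambda(2t+P(t))}=2e^{\lambda t}-1$ for all real $t$. The latter is impossible because the right side takes negative values. So $F$ is curved outside a countable set, and Theorems \ref{A} and \ref{B} apply.
\end{proof}

Call three distinct points an isosceles triple if one of them is equidistant from the other two. Subsets of curves with no such triple, of dimension less than one, were constructed in \cite{FP,DPZ}.

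\begin{corollary}
Let $\Gamma$ be a regular real analytic arc in the plane.
\begin{enumerate}[(i)]
\item If $\Gamma$ lies in a line or a circle, then for every $h\prec x$ it has a compact subset of positive $\HH^h$ measure with no isosceles triple.
\item Otherwise, every Borel set $E\subseteq\Gamma$ with $\HH^{h_\gamma}(E)>0$ contains an isosceles triple, and some compact $E\subseteq\Gamma$ with $\HH^{h_*}(E)>0$ does not.
\end{enumerate}
\end{corollary}

\begin{proof}
Parametrize $\Gamma$ by arc length, and let $q=|\Gamma''|^2$. The signed length of a short chord is the smooth function
\[
\ell(x,y)=(y-x)-\tfrac1{24}\,q\big(\tfrac{x+y}2\big)(y-x)^3+(y-x)^5e(x,y),
\]
with $e$ smooth. On a short arc, the point $z$ is equidistant from distinct $x$ and $y$ exactly when $\ell(x,z)=\ell(z,y)$. By the implicit function theorem this defines a symmetric pattern $z=F(x,y)$.

For a line or a circle, $F(x,y)=\frac{x+y}2$, and Theorem \ref{yav} gives (i). In general, substituting in the equation gives
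\[
F(x,y)=\tfrac{x+y}2-\tfrac1{768}\,q'\big(\tfrac{x+y}2\big)(y-x)^4+O(|y-x|^5).
\]
So $F$ is curved wherever $q'\ne0$. In case (ii) the function $q$ is analytic and non-constant, so this excludes only countably many points. Now apply Theorems \ref{A} and \ref{B}.
\end{proof}

Next we obtain a Roth theorem in curved spaces. A geodesic progression consists of two distinct points and the midpoint of a shortest geodesic joining them. Let $\Rm$ be the Riemann curvature tensor.

\begin{corollary}\label{geo}
Suppose that at no point of $M$ is there a non-zero vector $\xi$ with $\Rm(u,v)\xi=0$ for all $u,v$. Then every Borel set $E\subseteq M$ with $\HH^{h_\gamma}(E)>0$ contains a geodesic progression, and some compact set with $\HH^{h_*}(E)>0$ does not.
\end{corollary}

\begin{proof}
The midpoint map $F$ is smooth near the diagonal and symmetric, so Theorem \ref{B} applies in a small convex ball. In normal coordinates at $p$, geodesics satisfy
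\[
c''=-\tfrac23\Rm(c,c')c'+O(|c|^2|c'|^2).
\]
If $c(-1)=x$ and $c(1)=y$, then $c(s)=\frac{x+y}2+s\frac{y-x}2$ up to third order terms, and similarly for $c'$. Integrating twice,
\[
F(x,y)=\tfrac{x+y}2+\tfrac1{12}\Rm(x,y)(y-x)+O\big((|x|+|y|)^4\big).
\]
For this cubic term $R$, the first Bianchi identity gives
\[
\KK_{u,v,w}R=-\tfrac16\big(2\Rm(u,v)w+\Rm(w,v)u+\Rm(u,w)v\big)=-\tfrac12\Rm(u,v)w .
\]
Since $\xi\cdot\Rm(u,v)w=-w\cdot\Rm(u,v)\xi$, condition \eqref{nonres} is exactly the hypothesis. Apply Theorem \ref{A}.
\end{proof}

The hypothesis holds whenever the Ricci tensor is nondegenerate. This covers spheres and hyperbolic spaces of dimension at least two, surfaces of non-vanishing Gauss curvature, and compact semisimple Lie groups with bi-invariant metrics. The hypothesis cannot be dropped. On a product $\R\times N$, Theorem \ref{yav} applied to the first coordinate gives sets without geodesic progressions for every $h\prec x^d$.

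In the plane, equilateral triangles can be avoided for every $h\prec x^2$ \cite{Yav}. On the sphere they cannot.

\begin{corollary}\label{sphere}
Let $0<\gamma<\gamma_0$, where $\gamma_0$ is the absolute constant of Theorem \ref{A}. Every Borel set $E\subseteq S^2$ with $\HH^{h_\gamma}(E)>0$ contains the vertices of an equilateral triangle.
\end{corollary}

\begin{proof}
For nearby unit vectors $X,Y$ with $c=X\cdot Y$, a third vertex is
\[
F(X,Y)=\frac{c\,(X+Y)+\sqrt{1+2c}\;X\times Y}{1+c}.
\]
Use orthogonal projection onto the tangent plane at $p$, identified with $\C$, as the chart. Put $t=y-x$ and $\zeta=e^{i\pi/3}$. Expanding gives \eqref{normal} with $A=\bar\zeta$, $B=\zeta$ and
\[
R=-\tfrac18|t|^2(x+y)+\tfrac{\sqrt3\,i}{24}|t|^2t-\tfrac{\sqrt3\,i}4\big(|x|^2y-|y|^2x\big).
\]
The coefficient of $\bar uvw$ in $\KK_{u,v,w}R$ is
\[
\partial_{\bar x}\partial_y\big(\zeta\partial_x-\bar\zeta\partial_y\big)R=\frac{3+\sqrt3\,i}{12}\ne0 .
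\]
Multiplying $u,v,w$ by $e^{i\theta}$ multiplies $\KK_{u,v,w}R$ by $e^{i\theta}$. So its values span $\C$ over $\R$, and \eqref{nonres} holds. Apply Theorem \ref{A}.
\end{proof}

\end{document}
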